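\documentclass{article}

\usepackage{fullpage}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{algorithm}
\usepackage{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Lap}{\mathrm{Lap}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\PNCPD}{\textsc{PNCPD}}
\DeclareMathOperator*{\argmax}{argmax}
\DeclareMathOperator*{\avg}{avg}

\begin{document}

\title{Privately locating changes in unknown distributions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A change between two unknown distributions can be located with differential privacy by adding noise to the Mann-Whitney statistic of every split of the data and reporting the best split. Cummings, Krehbiel, Lut and Zhang proved that the error of this procedure does not grow with the sample size. This work gives a simpler proof of their theorem. We write the difference between the statistics of two splits as the average of one small function of three data points. A single exponential moment then controls the data and the privacy noise together. The argument needs only Jensen's inequality and Hoeffding's lemma, allows ties in the data, and improves the dependence of the error on how close the change may be to the ends of the sample.
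\end{abstract}

\section{Introduction}

In the \emph{change-point problem}, observations $x_1,\dots,x_n$ follow one distribution $P_0$ up to an unknown time $k^*$ and another distribution $P_1$ afterwards, and an analyst must estimate $k^*$. When the observations are records of individuals, it is natural to ask that the estimate be \emph{differentially private} \cite{DMNS06}. When $P_0$ and $P_1$ are unknown, it must also be computed without likelihoods.

Cummings, Krehbiel, Lut and Zhang \cite{CKLZ20} met both requirements with an algorithm called \PNCPD. For each candidate $k$ between $\gamma n$ and $(1-\gamma)n$, it computes the fraction $V(k)$ of pairs $i\le k<j$ with $x_i>x_j$. It adds Laplace noise to these fractions and returns the index of the largest. Suppose that a draw from $P_0$ exceeds a draw from $P_1$ with probability $\frac12+\delta$, where $\delta>0$. Their main theorem says that for every $c>1$, with probability at least $1-\beta$, the error at privacy level $\eps$ is at most
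\begin{equation}\label{eq.cklz}
\max\left\{C_1\left(\frac{1}{\gamma^4\delta^2}\right)^{c},\ C_2\left(\frac{1}{\eps\gamma\delta}\right)^{c}\right\}\log\frac1\beta,
\end{equation}
where $C_1$ and $C_2$ depend only on $c$.

The work lies in showing that $V(k)-V(k^*)$ fluctuates much less than either of its terms when $k$ is near $k^*$. The original proof obtains this cancellation one coordinate at a time. It bounds the effect of changing $x_i$ in three ranges of $i$, assembles these bounds into a variance proxy, and applies McDiarmid's inequality \cite{McD89}. For the private estimator it then introduces a threshold for each $k$, bounds the data and the noise by separate tail estimates, and sums two series.

\subsection{Our Results}

We give a proof in which the cancellation comes from one identity. The indices $k$ and $k^*$ cut the data into three blocks. Both $V(k)$ and $V(k^*)$ are averages over triples with one point in each block, and their difference is the average of a function of size at most $|k-k^*|/(\gamma n)$. An average over all triples concentrates at least as well as an average over disjoint triples, and disjoint triples are independent. This gives Lemma~\ref{lem.main}, which bounds the moment generating function of $V(k)-V(k^*)$. Privacy noise multiplies that bound by less than $2$, so the non-private and private guarantees (Theorems~\ref{thm.nonprivate} and~\ref{thm.private}) each follow from one use of Markov's inequality. The proof has no discrete derivatives, no thresholds, and no separate tail estimate for the noise.

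The result is also somewhat stronger. It has $\gamma^3$ in place of $\gamma^4$, and Remark~\ref{rem.gamma} lowers this to $\gamma^2$. For every $\beta\in(0,1)$, our explicit error bound is at most the explicit bound derived in \cite{CKLZ20}. Passing from either explicit bound to the abbreviated form \eqref{eq.cklz} requires $\beta$ to stay away from $1$, say $\beta\le 1/2$. This condition is left unstated in \cite{CKLZ20}; see Remark~\ref{rem.beta}.

\subsection{Related work}

The statistic $V(k)$ is that of Mann and Whitney \cite{MW47}, and Darkhovsky \cite{Dar76} proposed maximizing it to estimate a change-point. D\"umbgen \cite{Dum91} placed this estimator and those of Carlstein \cite{Car88} in a common framework and sharpened their rates of convergence. Ferger \cite{Fer01} used martingale maximal inequalities to prove exponential tail bounds for maximizers of weighted empirical processes. Gerstenberger \cite{Ger17} found the rate of an unnormalized Wilcoxon estimator for dependent data. None of these works involves privacy.

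Private change-point estimation was first studied for known distributions \cite{CKM18,CKMSU19}, where the relevant statistic is a sum of independent log-likelihood ratios. Yadav, Cadir, Shkel and Gastpar \cite{YCSG26} recently applied exponential martingale bounds in that setting, with and without local privacy. For the accuracy of \PNCPD, the only earlier proof we know is the one in \cite{CKLZ20}. That paper also treats online detection and changes in drift by calling the offline algorithm. We do not revisit those applications.

Several of our ingredients are borrowed. The algorithm, and the plan of comparing each $k$ with $k^*$ and summing over $k$, are from \cite{CKLZ20}. Replacing a $U$-statistic by an average over disjoint tuples is Hoeffding's device \cite[Section 5]{Hoe63}. Splitting the Wilcoxon sum at $k$ and $k^*$ is routine; see for instance \cite{Ger17}. Our contribution is to merge the pieces into one three-point kernel, whose size and mean can be read off directly, and to put the noise in the same exponential moment.

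\section{Preliminaries}

Section~\ref{s.cp} fixes the model, Section~\ref{s.dp} recalls the privacy definition, and Section~\ref{s.conc} records two elementary inequalities. Logarithms are natural.

\subsection{Change-point background}\label{s.cp}

Fix $\gamma\in(0,1/2)$, and let $K=\{\lceil\gamma n\rceil,\dots,\lfloor(1-\gamma)n\rfloor\}$ be the set of candidates. In the \emph{change-point model} with change-point $k^*\in K$, the entries of $X=(x_1,\dots,x_n)$ are independent real random variables, with law $P_0$ for $i\le k^*$ and law $P_1$ for $i>k^*$. The two laws may have atoms. We write
\[
a=\Pr_{x\sim P_0,\,y\sim P_1}[x>y],\qquad \delta=a-\tfrac12 .
\]
Let $I_{ij}$ be the indicator of $x_i>x_j$. The Mann-Whitney statistic of the split at $k$ is
\[
V(k)=\frac{1}{k(n-k)}\sum_{i\le k<j}I_{ij}.
\]

\begin{definition}[Accuracy]
An estimator $\tilde k$ is \emph{$(\alpha,\beta)$-accurate} if $\Pr[|\tilde k-k^*|>\alpha]\le\beta$. The probability accounts for both the data and any randomness used by the estimator.
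\end{definition}

\subsection{Differential privacy background}\label{s.dp}

\begin{definition}[Differential privacy \cite{DMNS06}]
An algorithm $\mathcal M$ is \emph{$\eps$-differentially private} if $\Pr[\mathcal M(X)\in S]\le e^{\eps}\Pr[\mathcal M(X')\in S]$ for all sets $S$ of outputs and all inputs $X,X'$ that differ in one entry.
\end{definition}

The Laplace law $\Lap(b)$ has density $e^{-|z|/b}/(2b)$. If $Z\sim\Lap(b)$, direct integration gives
\begin{equation}\label{eq.lap}
\E\, e^{\lambda Z}=\frac{1}{1-\lambda^2b^2}\le\frac43\qquad\text{for }|\lambda|\le\frac1{2b}.
\end{equation}

\subsection{Concentration inequalities}\label{s.conc}

The following lemma is the only concentration result that we quote.

\begin{lemma}[Hoeffding \cite{Hoe63}]\label{lem.hoeffding}
If $|Y|\le M$, then $\E\, e^{sY}\le\exp(s\,\E Y+s^2M^2/2)$ for all real $s$.
\end{lemma}

Our explicit error bounds come from summing a geometric series, and have the form
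\[
\alpha_\kappa(\beta)=\frac1\kappa\log\frac{4}{\beta(1-e^{-\kappa})}.
\]

\begin{lemma}\label{lem.sum}
Let $\kappa\in(0,1]$ and $\beta\in(0,1)$. An estimator with $\Pr[\tilde k=k]\le 2e^{-\kappa|k-k^*|}$ for all $k\neq k^*$ is $(\alpha_\kappa(\beta),\beta)$-accurate. For every $c>1$ we have $\alpha_\kappa(\beta)\le C\kappa^{-c}\log(2/\beta)$, where $C$ depends only on $c$.
\end{lemma}

\begin{proof}
For $\alpha=\alpha_\kappa(\beta)$, the failure probability is at most $4\sum_{m>\alpha}e^{-\kappa m}\le 4e^{-\kappa\alpha}/(1-e^{-\kappa})=\beta$. Since $1-e^{-\kappa}\ge\kappa/2$, we have $\kappa\alpha\le\log(4/\kappa)+\log(2/\beta)$. The second claim now follows from $\log(4/\kappa)\le(4/\kappa)^{c-1}/(c-1)$ and $\log(2/\beta)\ge\log2$.
\end{proof}

\section{Offline private nonparametric change-point detection}

Section~\ref{s.nonprivate} proves the moment bound and applies it to the exact maximizer of $V$. Section~\ref{s.private} applies the same bound to the noisy maximizer.

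\subsection{Accuracy of the non-private estimator}\label{s.nonprivate}

The idea is that both $V(k)$ and $V(k^*)$ compare the first block with the last, apart from a fraction of pairs that involve the middle block. Averaging over triples lets us cancel the common part term by term.

\begin{lemma}\label{lem.main}
In the change-point model with $\delta>0$, for all $k\in K$ and $0\le\lambda\le\gamma^3\delta n$,
\[
\E\, e^{\lambda(V(k)-V(k^*))}\le\exp\left(-\frac{\lambda\delta\,|k-k^*|}{2n}\right).
\]
\end{lemma}

\begin{proof}
The sequence $(-x_n,\dots,-x_1)$ follows the model with the same $\delta$ and with change-point $n-k^*$, and its statistic at $n-k$ is $V(k)$. We may therefore assume $m=k^*-k>0$. Cut the indices into the blocks $S_1=(0,k]$, $S_2=(k,k^*]$ and $S_3=(k^*,n]$.

Among the pairs counted by $V(k)$, a fraction $q=m/(n-k)$ lie in $S_1\times S_2$. Among those counted by $V(k^*)$, a fraction $p=m/k^*$ lie in $S_2\times S_3$. In both cases the remaining pairs form $S_1\times S_3$. Writing $\avg$ for the average over $(i,\ell,j)\in S_1\times S_2\times S_3$, we get
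\[
V(k)=\avg\big[qI_{i\ell}+(1-q)I_{ij}\big],\qquad V(k^*)=\avg\big[pI_{\ell j}+(1-p)I_{ij}\big],
\]
and hence
\begin{equation}\label{eq.identity}
V(k)-V(k^*)=\avg h_{i\ell j},\qquad h_{i\ell j}=q\,(I_{i\ell}-I_{ij})-p\,(I_{\ell j}-I_{ij}).
\end{equation}
The two differences in parentheses have absolute value at most $1$ and never have opposite signs. Moreover $\E I_{ij}=\E I_{\ell j}=a$, while $\E I_{i\ell}\le\frac12$ because $x_i$ and $x_\ell$ are i.i.d. Thus
\[
|h_{i\ell j}|\le M:=\max\{p,q\}\le\frac{m}{\gamma n},\qquad \E h_{i\ell j}\le-q\delta\le-\frac{\delta m}{n}.
\]

Let $r$ be the size of the smallest block. Since $|S_2|=m$ and $|S_1|,|S_3|\ge\gamma n$, we have $r\ge\gamma m$. Shuffle each block uniformly, independently of the other blocks and of the data. For $t=1,\dots,r$, form a triple from the $t$-th indices of the three blocks, and let $H$ be the average of $h$ over these $r$ triples. Each triple is uniform on $S_1\times S_2\times S_3$, so $\E[H\mid X]=V(k)-V(k^*)$ by \eqref{eq.identity}. The triples are disjoint, so given the shuffles, $H$ is an average of $r$ independent terms. Jensen's inequality, followed by Lemma~\ref{lem.hoeffding} with $s=\lambda/r$ for each term, gives
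\begin{equation}\label{eq.mgf}
\E\, e^{\lambda(V(k)-V(k^*))}\le\E\, e^{\lambda H}
\le\exp\left(-\lambda q\delta+\frac{\lambda^2M^2}{2r}\right)
\le\exp\left(-\frac{\lambda m}{n}\Big(\delta-\frac{\lambda}{2\gamma^3n}\Big)\right).
\end{equation}
The inner parenthesis is at least $\delta/2$ when $\lambda\le\gamma^3\delta n$.
\end{proof}

\begin{theorem}\label{thm.nonprivate}
In the change-point model with $\delta>0$, let $\hat k$ be any maximizer of $V$ over $K$. For every $\beta\in(0,1)$, the estimator $\hat k$ is $(\alpha_\kappa(\beta),\beta)$-accurate with $\kappa=\gamma^3\delta^2/2$. In particular, for every $c>1$ it is $(\alpha,\beta)$-accurate for
\[
\alpha=C\left(\frac1{\gamma^3\delta^2}\right)^c\log\frac2\beta,
\]
where $C$ depends only on $c$.
\end{theorem}

\begin{proof}
Markov's inequality and Lemma~\ref{lem.main} with $\lambda=\gamma^3\delta n$ give $\Pr[\hat k=k]\le\Pr[V(k)\ge V(k^*)]\le e^{-\kappa|k-k^*|}$. Apply Lemma~\ref{lem.sum}.
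\end{proof}

\subsection{Private offline algorithm}\label{s.private}

Algorithm~\ref{alg.pncpd} is the algorithm of \cite{CKLZ20}, unchanged. Its privacy follows from the usual argument for reporting a noisy maximum \cite{DR14,CKLZ20}, which we recall before turning to accuracy.

\begin{algorithm}[H]
\caption{$\PNCPD(X,\eps,\gamma)$ \cite{CKLZ20}}\label{alg.pncpd}
\begin{algorithmic}
\State \textbf{Input:} data $X=(x_1,\dots,x_n)$, privacy level $\eps>0$, margin $\gamma\in(0,1/2)$
\State Draw independent $Z_k\sim\Lap(b)$ for $k\in K$, where $b=2/(\eps\gamma n)$
\State Return $\tilde k=\argmax_{k\in K}\,\{V(k)+Z_k\}$
\end{algorithmic}
\end{algorithm}

\begin{theorem}[\cite{CKLZ20}]
$\PNCPD(X,\eps,\gamma)$ is $\eps$-differentially private.
\end{theorem}

\begin{proof}
One entry takes part in at most a fraction $\Delta=1/(\gamma n)$ of the comparisons in each $V(k)$. So if $k$ wins on $X$, it also wins on a neighboring input $X'$ once $Z_k$ is raised by $2\Delta$. This shift changes the density of the noise by a factor of at most $e^{2\Delta/b}=e^\eps$.
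\end{proof}

We come to the main theorem. The noise affects the argument only by limiting how large $\lambda$ may be.

\begin{theorem}\label{thm.private}
In the change-point model with $\delta>0$, for every $\eps>0$ and $\beta\in(0,1)$, $\PNCPD(X,\eps,\gamma)$ is $(\alpha_\kappa(\beta),\beta)$-accurate with
\[
\kappa=\min\left\{\frac{\gamma^3\delta^2}{2},\ \frac{\eps\gamma\delta}{8}\right\}.
\]
In particular, for every $c>1$ it is $(\alpha,\beta)$-accurate for
\[
\alpha=C\max\left\{\left(\frac1{\gamma^3\delta^2}\right)^c,\ \left(\frac1{\eps\gamma\delta}\right)^c\right\}\log\frac2\beta,
\]
where $C$ depends only on $c$. For $\beta\le1/2$ this implies the bound \eqref{eq.cklz}.
\end{theorem}

\begin{proof}
Take $\lambda=2\kappa n/\delta=\min\{\gamma^3\delta n,\,1/(2b)\}$, so that both Lemma~\ref{lem.main} and \eqref{eq.lap} apply. If the algorithm returns $k\ne k^*$, then $V(k)+Z_k\ge V(k^*)+Z_{k^*}$. By Markov's inequality and independence,
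\[
\Pr[\tilde k=k]\le\E\, e^{\lambda(V(k)-V(k^*))}\cdot\E\, e^{\lambda Z_k}\cdot\E\, e^{-\lambda Z_{k^*}}
\le\frac{16}{9}\,e^{-\kappa|k-k^*|}.
\]
Apply Lemma~\ref{lem.sum}. The last claim holds because $\gamma^3\ge\gamma^4$ and $\log(2/\beta)\le2\log(1/\beta)$ for $\beta\le1/2$.
\end{proof}

The proof is now complete. We end with three remarks on the statement.

\begin{remark}[The range of $\beta$]\label{rem.beta}
In our notation, the proof of \cite[Theorem 8]{CKLZ20} arrives at the error bound
\[
\max\{\alpha_{\kappa_1}(\beta),\alpha_{\kappa_2}(\beta)\},\qquad \kappa_1=\gamma^4\delta^2/26,\quad \kappa_2=\eps\gamma\delta/8 .
\]
The function $\alpha_\kappa(\beta)$ decreases in $\kappa$, and our $\kappa$ is at least $\min\{\kappa_1,\kappa_2\}$. Theorem~\ref{thm.private} therefore implies this bound for every $\beta\in(0,1)$.

The form \eqref{eq.cklz} is printed there for all $\beta>0$, and is obtained by absorbing additive terms into a multiple of $\log(1/\beta)$. That step is valid on any range $\beta\le\beta_0<1$, with constants depending on $\beta_0$. It is not valid uniformly as $\beta\to1$, since $\log(1/\beta)$ tends to $0$ and $\alpha_\kappa(\beta)$ does not. Neither their proof nor ours gives \eqref{eq.cklz} in that limit, and we do not claim it. The same comment applies to the non-private bound, and it is the reason we write $\log(2/\beta)$.
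\end{remark}

\begin{remark}[A better power of $\gamma$]\label{rem.gamma}
In the proof of Lemma~\ref{lem.main} we also have $M\le qn/k^*$. Furthermore $rk^*\ge\gamma nm$: either $r=m$ and we use $k^*\ge\gamma n$, or $r\ge\gamma n$ and we use $k^*\ge m$. Hence
\[
\frac{M^2}{r}\le\frac{qn}{k^*}\cdot\frac{m}{\gamma n}\cdot\frac1r\le\frac{q}{\gamma^2n}.
\]
The first exponent in \eqref{eq.mgf} is then at most $-\lambda q\delta/2\le-\lambda\delta m/(2n)$ for all $0\le\lambda\le\gamma^2\delta n$. So Lemma~\ref{lem.main} and Theorems~\ref{thm.nonprivate} and~\ref{thm.private} hold with $\gamma^2$ in place of $\gamma^3$.
\end{remark}

\begin{remark}[Changes in the other direction]
Suppose $a<1/2$ and $P_0,P_1$ have no atoms. Negating the data replaces $a$ by $1-a$ and, almost surely, $V$ by $1-V$. Since the noise is symmetric, both accuracy theorems hold for the minimizer, with $|\delta|$ in place of $\delta$. With atoms, the condition $a<1/2$ is not enough for any estimator: if $P_0=P_1$ is a point mass, then $a=0$ and the data say nothing about $k^*$. In general one should assume $\Pr_{x\sim P_0,y\sim P_1}[x<y]>1/2$ and apply the theorems to $-X$.
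\end{remark}

\begin{thebibliography}{CKMSU19}

\bibitem[Car88]{Car88}
Edward Carlstein.
\newblock Nonparametric change-point estimation.
\newblock {\em The Annals of Statistics}, 16(1):188--197, 1988.

\bibitem[CKLZ20]{CKLZ20}
Rachel Cummings, Sara Krehbiel, Yuliia Lut, and Wanrong Zhang.
\newblock Privately detecting changes in unknown distributions.
\newblock In {\em Proceedings of the 37th International Conference on Machine Learning}, PMLR 119, pages 2227--2237, 2020.
\newblock Theorem numbers refer to arXiv:1910.01327.

\bibitem[CKMSU19]{CKMSU19}
Cl\'ement L. Canonne, Gautam Kamath, Audra McMillan, Adam Smith, and Jonathan Ullman.
\newblock The structure of optimal private tests for simple hypotheses.
\newblock In {\em Proceedings of the 51st ACM Symposium on Theory of Computing}, 2019.

\bibitem[CKMTZ18]{CKM18}
Rachel Cummings, Sara Krehbiel, Yajun Mei, Rui Tuo, and Wanrong Zhang.
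\newblock Differentially private change-point detection.
\newblock In {\em Advances in Neural Information Processing Systems 31}, 2018.

\bibitem[Dar76]{Dar76}
B.~S. Darkhovsky.
\newblock A nonparametric method for the a posteriori detection of the ``disorder'' time of a sequence of independent random variables.
\newblock {\em Theory of Probability and Its Applications}, 21(1):178--183, 1976.

\bibitem[DMNS06]{DMNS06}
Cynthia Dwork, Frank McSherry, Kobbi Nissim, and Adam Smith.
\newblock Calibrating noise to sensitivity in private data analysis.
\newblock In {\em Proceedings of the 3rd Theory of Cryptography Conference}, pages 265--284, 2006.

\bibitem[DR14]{DR14}
Cynthia Dwork and Aaron Roth.
\newblock The algorithmic foundations of differential privacy.
\newblock {\em Foundations and Trends in Theoretical Computer Science}, 9(3--4):211--407, 2014.

\bibitem[D\"um91]{Dum91}
Lutz D\"umbgen.
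\newblock The asymptotic behavior of some nonparametric change-point estimators.
\newblock {\em The Annals of Statistics}, 19(3):1471--1495, 1991.

\bibitem[Fer01]{Fer01}
Dietmar Ferger.
\newblock Exponential and polynomial tailbounds for change-point estimators.
\newblock {\em Journal of Statistical Planning and Inference}, 92(1--2):73--109, 2001.

\bibitem[Ger17]{Ger17}
Carina Gerstenberger.
\newblock Robust estimation of change-point location.
\newblock arXiv:1701.02271, 2017.

\bibitem[Hoe63]{Hoe63}
Wassily Hoeffding.
\newblock Probability inequalities for sums of bounded random variables.
\newblock {\em Journal of the American Statistical Association}, 58(301):13--30, 1963.

\bibitem[McD89]{McD89}
Colin McDiarmid.
\newblock On the method of bounded differences.
\newblock In {\em Surveys in Combinatorics}, pages 148--188. Cambridge University Press, 1989.

\bibitem[MW47]{MW47}
Henry B. Mann and Donald R. Whitney.
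\newblock On a test of whether one of two random variables is stochastically larger than the other.
\newblock {\em The Annals of Mathematical Statistics}, 18(1):50--60, 1947.

\bibitem[YCSG26]{YCSG26}
Anuj Kumar Yadav, Cemre Cadir, Yanina Y. Shkel, and Michael Gastpar.
\newblock Locally private parametric methods for change-point detection.
\newblock arXiv:2602.13619, 2026.

\end{thebibliography}

\end{document}
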